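\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\F{\mathbf F}
\newcommand\Cl{\mathcal C}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Kos{Kos}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\pr{pr}

\title[Small MCM's for torus quotients]{Hochster's small MCM conjecture for F-pure torus quotients in all characteristics}
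\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C14, 13A35, 13A50, 13D22, 13D45}

\begin{document}

\begin{abstract}
Let $R$ be the ring of invariants of a torus acting on a complete intersection. We show that the Frobenius transform of $R$, after repeated self-extension, lifts to characteristic zero and along every deformation of the equations. We deduce Hochster's small MCM conjecture for $R$, in any dimension and any characteristic, when the complete intersection is of F-pure type and $R$ is generalized Cohen--Macaulay. Without these two hypotheses, $R$ still has a lim Cohen--Macaulay sequence. For general rings of characteristic zero or of mixed characteristic, both existence statements are false.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a Noetherian local ring. By an \emph{MCM} over $R$ we mean a non-zero finitely generated module of depth $\dim R$. Hochster conjectured that there is one whenever $R$ is complete \cite{Ho73,Ho75}. In characteristic $p$, three existence theorems come from the Frobenius transforms $\F^e_*R$. Hartshorne, Hochster and Peskine--Szpiro find an MCM among their summands in the graded case (see \cite{Ho75,ST}). Schoutens \cite{Sch} finds one when $R$ is F-pure of dimension three, and his argument applies to every F-split generalized Cohen--Macaulay ring. Bhatt, Hochster and Ma \cite{BHM} show that the $\F^e_*R$ always form a lim Cohen--Macaulay sequence.

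One would like to carry such theorems over to characteristic zero, as proposed in \cite{Sch}. In general this is impossible. Hochster's conjecture fails over $\mathbb C$ (\cite{OAI}; see also \cite{An,Ch} and the survey \cite{AnS}), and lim Cohen--Macaulay sequences can fail to exist both over $\mathbb C$ and in mixed characteristic \cite{AC1,AC2}. So the question is now for which rings the transfer can be made. A lift of the Frobenius \emph{morphism} would suffice, but such lifts are rare. We lift the \emph{module} $\F^e_*R$ instead, for a large class of rings.

\subsection{Torus quotients}\label{s:setup}
Throughout, $(A,\n,k)$ is a Cohen--Macaulay local ring of arbitrary characteristic, for instance a field or a discrete valuation ring. A bar denotes reduction modulo $\n$. Grade $A[x]=A[x_1,\dots,x_N]$ by an abelian group $\Gamma$, with $A$ in degree zero and the variables homogeneous. The ring $A[x]_0$ is generated by finitely many monomials, and each $A[x]_\gamma$ is a finite module over it. Let $T$ be the localization of $A[x]_0$ at the maximal ideal $\m$ generated by $\n$ and the non-constant monomials, and put $S:=A[x]\otimes_{A[x]_0}T$. Given homogeneous polynomials $f_1,\dots,f_c$ of degrees $w_1,\dots,w_c$, put
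\[
R:=\bigl(S/(f_1,\dots,f_c)\bigr)_0=T/I,\qquad I:=\sum_j f_jS_{-w_j}.
\]
We call $R$ a \emph{torus quotient} if $\bar f_1,\dots,\bar f_c$ is a regular sequence in the maximal ideal of $k[x]_{(x)}$. (The group $\Gamma$ may have torsion.) We write $d:=\dim\bar R$.

For $c=0$ these rings are Cohen--Macaulay, by Hochster's theorem \cite{Ho72}. For $c>0$ they often are not. They include Segre products of complete intersections, Weil divisors in toric singularities, and singularities whose Cox ring is a complete intersection.

Polynomials $f_1,\dots,f_c$ over a field of characteristic $p$ satisfy \emph{Fedder's condition} if
\[
(f_1\cdots f_c)^{p-1}\notin(x_1^p,\dots,x_N^p).
\]
By \cite{Fe}, this says that the complete intersection is F-pure at the origin. If $k$ has characteristic $p$, we say that the equations of $R$ are of \emph{F-pure type} when the $\bar f_j$ satisfy Fedder's condition. If $k$ has characteristic zero, we require instead that every finitely generated subring of $k$ containing the coefficients of the $\bar f_j$ has a maximal ideal modulo which Fedder's condition holds. This is the usual notion of dense F-pure type.

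Recall that $\bar R$ is \emph{generalized Cohen--Macaulay} if $H^i_\m(\bar R)$ has finite length for all $i<d$. This holds if $\bar R$ is normal of dimension three, or normal with an isolated singularity.

\begin{maintheorem}
Let $R$ be a torus quotient, in any characteristic. If its equations are of F-pure type and $\bar R$ is generalized Cohen--Macaulay, then $R$ has an MCM.
\end{maintheorem}

\subsection{The Clifford transform}
For each $n\geq2$ we construct in \S\ref{s:cliff} a finite $R$-module $D_n$, the \emph{Clifford transform} of $R$, together with a positive integer $\rho_n$. The construction does not depend on the characteristic and commutes with change of the base ring $A$. Our first result says that it lifts the Frobenius transform.

\begin{theorem}\label{T:lift}
If $R$ is a torus quotient, then $R$ and all $D_n$ are flat over $A$. If $k$ is perfect of characteristic $p$ and $q=p^e$, then $\bar D_q$ has a filtration with $\rho_q$ factors, each isomorphic to $\F^e_*\bar R$.
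\end{theorem}

For a sequence $y$, let $h_i(y;M)$ be the length of the Koszul homology module $H_i(y;M)$, and let $\chi(y;M)$ be the alternating sum of these lengths. Non-zero finite modules $M_e$ form a \emph{lim Cohen--Macaulay sequence} if, for some system of parameters $y$ and all $i>0$, we have $h_i(y;M_e)=o(\nu(M_e))$. Here $\nu$ is the minimal number of generators \cite[Definition 1.1]{BHM}. Our second result needs no purity.

\begin{theorem}\label{T:lim}
Every torus quotient has a lim Cohen--Macaulay sequence.
\end{theorem}

In \S\ref{s:deep} we combine the Clifford transform with the graded method. This gives MCM's over many rings that are neither graded nor F-pure, including every quotient of a complete intersection domain by a hyperbolic action of $\mathbb G_m$ (Corollary~\ref{C:Gm}).

Generalized Clifford algebras are classical \cite{Chi}. Backelin and Herzog, and then Herzog, Ulrich and Backelin, used them to construct Ulrich modules over complete intersections \cite{BaH,HUB}. The power maps $x\mapsto x^n$ are the standard substitute for Frobenius on toric varieties (see \cite{Th}). What is added here is that the two together, at a $p^e$-th root of unity, reduce modulo $p$ to the Frobenius transform of the quotient, and that Fedder's splitting lifts with it. The mechanism is the same as for Lusztig's quantum Frobenius: variables that commute up to such a root of unity commute modulo a prime over $p$.

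These results fall short of a complete answer in two ways. We do not decide whether every F-pure ring of dimension at least four has an MCM, and we do not prove Hochster's conjecture for all torus quotients.

\subsection{Proof of the Main Theorem}\label{s:main}
We use two propositions. A \emph{reduction} of $R$ is a ring $R^\flat$ built as in \S\ref{s:setup} over a perfect field $\kappa$ of positive characteristic, from the images of the $\bar f_j$. If $k$ has positive characteristic, $\kappa$ is its perfect closure. Otherwise $\kappa=B/s$, where $B\subseteq k$ is a finitely generated subring containing the coefficients and $s$ is a maximal ideal.

\begin{proposition}\label{P:red}
Let $R$ be a torus quotient and let $y=(y_1,\dots,y_d)$ be polynomials forming a system of parameters of $\bar R$. There is a reduction $R^\flat$, of characteristic $p$ say, which is a torus quotient with system of parameters $y$, and which has the following properties.
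\begin{enumerate}
\item\label{i:same} $h_i(y;R^\flat)=h_i(y;\bar R)$ for all $i$.
\item\label{i:ineq} For all $q=p^e$ and all $i$,
\[
h_i(y;\bar D_q)\leq\rho_q\,h_i(y;\F^e_*R^\flat)\quad\text{and}\quad\chi(y;\bar D_q)=\rho_q\,q^d\chi(y;\bar R).
\]
\item\label{i:gcm} If $\bar R$ is generalized Cohen--Macaulay, then so is $R^\flat$.
\item\label{i:fed} If the equations of $R$ are of F-pure type, then those of $R^\flat$ satisfy Fedder's condition.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P:split}
Suppose that a torus quotient $R$ has a reduction $R^\flat$ of characteristic $p$ whose equations satisfy Fedder's condition. Then $R^\flat$ is F-split, and $D_p\cong R^{\rho_p}\oplus M$ for some $R$-module $M$.
\end{proposition}

If $d=0$, then $R$ is Cohen--Macaulay by flatness, so assume $d>0$. Choose $y$ and $R^\flat$ as in Proposition~\ref{P:red}, and write $\rho:=\rho_p$. By Proposition~\ref{P:split},
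\[
\F_*R^\flat\cong R^\flat\oplus Q\qquad\text{and}\qquad D_p\cong R^\rho\oplus M
\]
for some modules $Q$ and $M$. We first use the length count of \cite{Sch}. For $i<d$, the modules $H^i_\m(\F_*R^\flat)=\F_*H^i_\m(R^\flat)$ and $H^i_\m(R^\flat)$ have the same finite length, because $\kappa$ is perfect. Hence $H^i_\m(Q)=0$ for $i<d$, and so $h_i(y;Q)=0$ for $i>0$. For $i>0$ we therefore get
\[
\rho\,h_i(y;\bar R)+h_i(y;\bar M)=h_i(y;\bar D_p)\leq\rho\,h_i(y;\F_*R^\flat)=\rho\,h_i(y;R^\flat)=\rho\,h_i(y;\bar R),
\]
so that $h_i(y;\bar M)=0$. Moreover $\chi(y;\bar M)=\rho(p^d-1)\chi(y;\bar R)>0$. Thus $\bar M$ is non-zero of depth $d$. Finally, $M$ is a summand of $D_p$, so it is flat over $A$, and its depth is $\dim A+d=\dim R$.\qed

\medskip
The Clifford transform is constructed in \S\ref{s:cliff}. Theorems~\ref{T:lift} and~\ref{T:lim} and Proposition~\ref{P:red} are proved in \S\ref{s:charp}, and Proposition~\ref{P:split} in \S\ref{s:split}. The graded method is treated in \S\ref{s:deep}, and \S\ref{s:ex} contains examples.

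\section{The Clifford transform}\label{s:cliff}
Fix $n\geq2$, and fix finite expansions
\begin{equation}\label{eq:exp}
f_j=\sum_i a_{ji}x^{v_{ji}},\qquad\deg x^{v_{ji}}=w_j .
\end{equation}
Except in \S\ref{s:deep}, the coefficients $a_{ji}$ lie in $A$. When we change the base ring we keep the same list of monomials, even if some coefficients become zero. Let $r$ be the total number of terms in \eqref{eq:exp}, and let $\Phi_n$ be the $n$-th cyclotomic polynomial.

\begin{definition}
Let $\Lambda$ be a commutative ring containing the $a_{ji}$, or their images, and put $\Lambda[\zeta]:=\Lambda[z]/(\Phi_n(z))$. The \emph{Clifford algebra} $\Cl(\Lambda)$ is the $\Lambda[\zeta]$-algebra with generators $e_{ji}$ and relations
\[
e_{ji}^n=a_{ji},\qquad e_{ji'}e_{ji}=\zeta e_{ji}e_{ji'}\quad(i<i'),\qquad e_{j'i'}e_{ji}=e_{ji}e_{j'i'}\quad(j\neq j').
\]
\end{definition}

The commutation relations alone define a skew polynomial ring in which each $e_{ji}^n$ is central, because $\zeta^n=1$. Hence $\Cl(\Lambda)$ is free over $\Lambda[\zeta]$ on the ordered monomials in the $e_{ji}$ with all exponents less than $n$. So it is free over $\Lambda$ of rank
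\[
\rho_n:=n^r\deg\Phi_n .
\]

Adjoin variables $t_i$ with $t_i^n=x_i$, and put $S':=A[t]\otimes_{A[x]_0}T$. We grade $S'$ by $\Gamma$, giving $t_i$ the degree that $x_i$ has in $S$. Thus $S_\gamma\subseteq S'_{n\gamma}$. The $n$-th power of every monomial in $S'_0$ lies in $T$. It follows that $S'_0$ is a local ring, finite over $T$, and that every $S'_\gamma$ is a finite $T$-module. Put
\[
E:=\Cl(T)\otimes_TS',\qquad\delta_j:=\sum_ie_{ji}\otimes t^{v_{ji}}\in E .
\]
The ring $E$ is graded, with $\Cl(T)$ in degree zero. The subring $S'$ is central, and $\delta_j$ has degree $w_j$.

\begin{lemma}\label{L:root}
The elements $\delta_1,\dots,\delta_c$ commute, and $\delta_j^n=f_j$.
\end{lemma}
\begin{proof}
The first assertion is clear from the relations. If $YX=\zeta XY$, then
\[
(X+Y)^n=\sum_l\binom nl_{\!\zeta}X^lY^{n-l}.
\]
For $0<l<n$ the Gaussian binomial $\binom nl_z$ is divisible by $\Phi_n(z)$ in $\Z[z]$, so $(X+Y)^n=X^n+Y^n$. Apply this with $Y$ the last summand of $\delta_j$ and $X$ the sum of the others. By induction, $\delta_j^n=\sum_ie_{ji}^n\otimes t^{nv_{ji}}=f_j$.
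\end{proof}

For $J\subseteq\{1,\dots,c\}$ put $w_J:=\sum_{j\in J}w_j$.

\begin{definition}
Let $G=G(n)$ be the degree zero part of the Koszul complex of left multiplication by $\delta_1,\dots,\delta_c$ on $E$, so that $G_i=\bigoplus_{|J|=i}E_{-w_J}$. The \emph{Clifford transform} is
\[
D_n:=H_0(G)=E_0\Big/\sum_j\delta_jE_{-w_j}.
\]
\end{definition}

Similarly, let $K$ be the degree zero part of the Koszul complex of $f_1,\dots,f_c$ on $S$. Then $H_0(K)=R$, and multiplication by any element of $I$ is null-homotopic on $K$. Both $K$ and $G$ are bounded complexes of finite $T$-modules that are flat over $A$.

\begin{lemma}\label{L:kill}
Multiplication by any element of $I$ is null-homotopic on $G$. In particular, $D_n$ is an $R$-module.
\end{lemma}
\begin{proof}
Let $g\in S_{-w_j}\subseteq S'_{-nw_j}$. The element $b:=g\delta_j^{n-1}$ has degree $-w_j$ and commutes with all of $\delta_1,\dots,\delta_c$. Left multiplication by $b$, followed by exterior multiplication by the $j$-th Koszul generator, is a homotopy between $b\delta_j=gf_j$ and zero.
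\end{proof}

\begin{proposition}\label{P:flat}
If $R$ is a torus quotient, then $K$ and $G$ have no homology in positive degrees, and $R$ and $D_n$ are flat over $A$.
\end{proposition}
\begin{proof}
We treat $G$. The proof for $K$ is the same, with $n=1$ and no Clifford algebra.

Suppose first that $A=k$. Put $O:=k[t]_{(t)}$ and $P:=\Cl(k)\otimes_kO$. Since $O$ is flat over $k[x]_{(x)}$, the sequence $f_1,\dots,f_c$ is regular on the free $O$-module $P$. Now $P$ is a finite module over the commutative ring $O[\delta_1,\dots,\delta_c]$, and in this ring the ideals $(\delta_1,\dots,\delta_c)$ and $(f_1,\dots,f_c)$ have the same radical. So the first ideal also has grade $c$ on $P$, and its Koszul complex on $P$ is acyclic \cite[Theorem 1.6.17]{BH}.

Let $\xi$ be a homogeneous higher Koszul homology class of $\delta_1,\dots,\delta_c$ on $\Cl(k)\otimes k[t]$. By the above, $\xi$ is killed by a polynomial with non-zero constant term. Since $\xi$ is homogeneous, it is also killed by the degree zero component of that polynomial, and this component is a unit of the local ring $S'_0$. Hence $G$ is acyclic.

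For general $A$, we have just shown that $\bar G$ is acyclic. By \cite[Theorem 22.5]{Mat}, a map between finite $A$-flat $T$-modules which is injective modulo $\n$ is injective with flat cokernel. Applying this repeatedly, starting from $G_c\to G_{c-1}$, shows that $G$ is acyclic and $H_0(G)$ is flat.
\end{proof}

\section{The Clifford transform modulo $p$}\label{s:charp}

\begin{lemma}\label{L:local}
Let $\kappa$ be a perfect field of characteristic $p$, and let $n=q$ be a power of $p$. Then $\Cl(\kappa)$ is a local ring with residue field $\kappa$. The residue map sends $\zeta$ to $1$ and $e_{ji}$ to $a_{ji}^{1/q}$.
\end{lemma}
\begin{proof}
In characteristic $p$ the polynomial $\Phi_q$ is a power of $z-1$, so the central element $\zeta-1$ is nilpotent. Modulo $\zeta-1$, the algebra becomes the commutative local ring
\[
\kappa[e_{ji}]\big/\bigl((e_{ji}-a_{ji}^{1/q})^q\bigr).\qedhere
\]
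\end{proof}

\subsection{Proof of Theorem~\ref{T:lift}}
Flatness is Proposition~\ref{P:flat}. For the second assertion we may assume that $A=k$. By Lemma~\ref{L:local}, the left module $\Cl(k)$ has a composition series
\[
0=L_0\subset L_1\subset\dots\subset L_{\rho_q}=\Cl(k)
\]
in which every factor is $k$, with $e_{ji}$ acting as $a_{ji}^{1/q}$. The graded submodules $L_l\otimes_kS'$ of $E$ are stable under left multiplication by the $\delta_j$, so they filter $G$ by subcomplexes.

As $k$ is perfect, $S'=S^{1/q}$. On each factor $L_l/L_{l-1}\otimes_k S'=S^{1/q}$, the element $\delta_j$ acts as multiplication by
\[
\sum_ia_{ji}^{1/q}t^{v_{ji}}=f_j^{1/q}.
\]
Hence every factor of the filtration of $G$ is the complex $K^{1/q}=\F^e_*K$. This complex is acyclic with zeroth homology $\F^e_*R$, and taking $H_0$ gives the required filtration of $D_q$.\qed

\subsection{Proof of Proposition~\ref{P:red}}
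We may assume that $A=k$. Over a perfect field of characteristic $p$, Theorem~\ref{T:lift} and the long exact sequences of Koszul homology give
\begin{equation}\label{eq:perf}
h_i(y;D_q)\leq\rho_q\,h_i(y;\F^e_*R),\qquad\chi(y;D_q)=\rho_q\,\chi(y;\F^e_*R)=\rho_q\,q^d\chi(y;R).
\end{equation}
If $k$ has characteristic $p$, this proves the proposition. Indeed, passing to the perfect closure changes none of the lengths or hypotheses involved.

Assume now that $k$ has characteristic zero. Let $B\subseteq k$ be a finitely generated subring containing the $a_{ji}$ and the coefficients of $y$. We will enlarge $B$ finitely many times, independently of $n$. Let $T_B:=B[x]_0$, and let $\mathfrak a\subset T_B$ be the ideal generated by the non-constant monomials. Define $I_B$, $R_B$, $K_B$ and $G_B(n)$ over $T_B$ as before, but without localizing. Since $y$ is a system of parameters, after enlarging $B$ we have
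\[
g\,\mathfrak a^m\subseteq I_B+(y)\qquad\text{for some }g\in1+\mathfrak a\text{ and some }m.
\]

Let $X$ be $K_B$ or one of the $G_B(n)$, and put $X':=\Kos(y)\otimes X[1/g]$. This is a bounded complex of flat $B$-modules. By Lemma~\ref{L:kill}, its homology is killed by $I_B+(y)$, hence by $\mathfrak a^m$, and so it is finite over $B$. The same annihilation holds on every fibre. By \cite[Lemma III.12.3]{Har}, the homology of $X'$ is computed, after any base change, by a bounded complex of finite projective $B$-modules. Therefore the functions
\begin{equation}\label{eq:sc}
s\longmapsto\dim_{\kappa(s)}H_i\bigl(X'\otimes_B\kappa(s)\bigr)
\end{equation}
are upper semicontinuous on $\Spec B$, and their alternating sum is constant.

Fibre dimension is upper semicontinuous along the zero section of $\Spec B[x]/(f)$. So, after inverting an element of $B$, the $f_j$ form a regular sequence at the origin of every fibre. Let $R_s$ and $D_{n,s}$ be the torus quotient over $\kappa(s)$ and its Clifford transform. By Proposition~\ref{P:flat}, the function \eqref{eq:sc} is $h_i(y;R_s)$ when $X=K_B$, and $h_i(y;D_{n,s})$ when $X=G_B(n)$. Inverting one more element, we may assume that $h_i(y;R_s)=h_i(y;R)$ for all $s$ and $i$. In particular $\chi(y;R_s)>0$, so $y$ is a system of parameters of $R_s$.

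For every maximal ideal $s$ of $B$, the field $\kappa(s)$ is finite and $R^\flat:=R_s$ satisfies \eqref{i:same}. It also satisfies \eqref{i:ineq}, by \eqref{eq:perf} and the relations
\[
h_i(y;D_q)\leq h_i(y;D_{q,s}),\qquad\chi(y;D_q)=\chi(y;D_{q,s}).
\]

Suppose that $R$ is generalized Cohen--Macaulay. Write $T_B$ as a quotient of $P=B[u_1,\dots,u_l]$, where the $u_i$ map to monomial generators of $\mathfrak a$. By local duality, $\Ext^j_P(R_B,P)\otimes_Bk$ has finite length at the origin for $j>l-d$. After enlarging $B$, the modules $\Ext^j_P(R_B,P)$ with $j>l-d$ are thus killed by $g'\cdot(u)^{m'}$, for some $g'\in1+(u)$ and some $m'$. By generic freeness we may also assume that $R_B$ and all $\Ext^j_P(R_B,P)$ are free over $B$. Then these Ext modules commute with passage to the fibres, and local duality shows that every $R_s$ is generalized Cohen--Macaulay. This gives \eqref{i:gcm}.

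Finally, if the equations are of F-pure type, the definition provides a maximal ideal $s$ of our ring $B$ for which \eqref{i:fed} holds.\qed

\subsection{Proof of Theorem~\ref{T:lim}}
Choose $y$ and $R^\flat$ as in Proposition~\ref{P:red}, and let $q=p^e$. The ring $R^\flat$ is F-finite, so the $\F^e_*R^\flat$ form a lim Cohen--Macaulay sequence by \cite[Theorem 5.4]{BHM}. Since $\nu(\F^e_*R^\flat)=O(q^d)$, this gives $h_i(y;\F^e_*R^\flat)=o(q^d)$ for $i>0$. By \eqref{i:ineq},
\begin{equation}\label{eq:little}
h_i(y;\bar D_q)=o\bigl(\chi(y;\bar D_q)\bigr)\qquad\text{for all }i>0 .
\end{equation}

Lift $y$ to $R$, and let $z$ be a system of parameters of $A$. Then $(z,y)$ is a system of parameters of $R$. By flatness, $z$ is regular on $D_q$, and $D_q/zD_q$ has a filtration with $\lambda:=\ell(A/zA)$ factors isomorphic to $\bar D_q$. Hence
\[
h_i(z,y;D_q)\leq\lambda\,h_i(y;\bar D_q),\qquad\chi(z,y;D_q)=\lambda\,\chi(y;\bar D_q)>0 .
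\]
On the other hand,
\[
\chi(z,y;D_q)\leq h_0(z,y;D_q)\leq\ell\bigl(R/(z,y)R\bigr)\,\nu(D_q).
\]
Together with \eqref{eq:little}, this shows that the $D_{p^e}$ form a lim Cohen--Macaulay sequence.\qed

\section{Lifting Fedder's splitting}\label{s:split}
Write
\[
\psi:=(\delta_1\cdots\delta_c)^{n-1}=\sum_vH_v\,t^v,\qquad H_v\in\Cl(A).
\]
The following criterion holds in every characteristic and for every $n$.

\begin{lemma}\label{L:fedder}
Suppose that $H_u$ is a unit of $\Cl(A)$ for some $u$ with $0\leq u_i<n$ for all $i$. Then the natural map $\iota\colon\Cl(A)\otimes_AR\to D_n$ is a split injection of $R$-modules.
\end{lemma}
\begin{proof}
The map $\iota$ is induced by the inclusion $\Cl(T)\subseteq E_0$, and it is well defined by Lemma~\ref{L:kill}. The ring $S'$ is free over $S$ on the monomials $t^v$ with $0\leq v_i<n$. Let $\pi\colon S'\to S$ be the coordinate of $t^u$ in this basis, and let $\pr\colon S\to T$ be the projection onto degree zero. Extend both maps by tensoring with $\Cl(T)$, and define
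\[
\sigma\colon E_0\longrightarrow\Cl(T),\qquad\sigma(\xi):=\pr\bigl(\pi(\psi\xi)\bigr).
\]
This map is $T$-linear and right $\Cl(T)$-linear.

By Lemma~\ref{L:root}, $\psi\delta_j=f_j\psi_j$, where $\psi_j:=\prod_{j'\neq j}\delta_{j'}^{n-1}$. So for $\xi\in E_{-w_j}$,
\[
\sigma(\delta_j\xi)=\pr\bigl(f_j\,\pi(\psi_j\xi)\bigr)\in I\cdot\Cl(T).
\]
Hence $\sigma$ induces a map $D_n\to\Cl(A)\otimes_AR$, and its composite with $\iota$ is left multiplication by $\sigma(1)$. Now
\[
\pi(\psi)=\sum_{v\geq0}H_{u+nv}\,x^v,
\]
so $\sigma(1)\equiv H_u$ modulo $\m\,\Cl(T)$. Since $\Cl(T)$ is a finite $T$-algebra, $\sigma(1)$ is a unit.
\end{proof}

\subsection{Proof of Proposition~\ref{P:split}}
Take $n=p$, and let $\kappa$ be the ground field of $R^\flat$. By Fedder's condition, some monomial $x^u$ with all $u_i<p$ has a non-zero coefficient $\alpha\in\kappa$ in $(f_1\cdots f_c)^{p-1}$. The residue map of Lemma~\ref{L:local} sends $\psi$ to
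\[
\psi^\flat:=(f_1\cdots f_c)^{(p-1)/p}\in\kappa[t],
\]
and so it sends $H_u$ to $\alpha^{1/p}\neq0$. Thus $H_u$ is a unit of $\Cl(\kappa)$.

An element of a finite free algebra is a unit if and only if left multiplication by it has invertible determinant. If $k$ has characteristic $p$, then $\kappa$ is an extension of $k$, so this determinant is non-zero in $k$. If $k$ has characteristic zero, the determinant lies in $B$ and is non-zero modulo $s$, so again it is non-zero in $k$. In both cases it is a unit of $A$. Hence $H_u$ is a unit of $\Cl(A)$, and Lemma~\ref{L:fedder} shows that $R^{\rho_p}$ is a direct summand of $D_p$.

Lastly, over $\kappa$, the same computation shows that $\xi\mapsto\pr(\pi(\psi^\flat\xi))$ induces an $R^\flat$-linear map $(R^\flat)^{1/p}\to R^\flat$ which sends $1$ to a unit. So $R^\flat$ is F-split.\qed

\section{The graded method for non-graded rings}\label{s:deep}
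The graded method splits $\F^e_*R$ according to degree modulo $q$, and keeps a summand that misses the lower local cohomology. For the Clifford transform only the monomials in \eqref{eq:exp} need to be homogeneous, and the coefficients can be arbitrary power series.

Let $Y$ be a smooth projective toric variety of positive dimension, and let $L$ be an ample line bundle on it. We write $\Pic Y$ additively. Let $A[x]$ be the Cox ring of $Y$ over $A$, and take $\Gamma:=\Pic Y/\Z L$. Then $A[x]_0$ is the section ring of $L$. In this section $T$ denotes the \emph{completion} of $A[x]_0$ at $\m$, and $T_+$ is its ideal generated by the non-constant monomials. The ring $T$ is Cohen--Macaulay \cite{Ho72}. We allow $a_{ji}\in T$ in \eqref{eq:exp}. The definitions of $I$, $R$, $E$ and $G$, and Lemmas~\ref{L:root} and~\ref{L:kill}, are unchanged.

\begin{theorem}\label{T:deep}
Suppose that, for each $j$, the monomials $x^{v_{ji}}$ all have the same degree $w_j$ in $\Pic Y$. If $\dim R=\dim T-c$ and $T_+R$ is not nilpotent, then $R$ has an MCM.
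\end{theorem}
\begin{proof}
Grade $A[t]$ by $\Pic Y$, giving $t_i$ the degree of $x_i$. For $J\subseteq\{1,\dots,c\}$ and $\theta\in\Z/n\Z$, put
\[
N_J^\theta:=\bigoplus_{m\equiv\theta\bmod n}A[t]_{mL-w_J}.
\]
The ring $A[x]_0$ changes $m$ by multiples of $n$, and multiplication by $t^{v_{ji}}$ maps $N_J^\theta$ to $N^\theta_{J\setminus\{j\}}$ for $j\in J$. So $G=\bigoplus_\theta G^\theta$, where the terms of $G^\theta$ are direct sums of copies of the completed modules $N_J^\theta$.

Each $N_J^\theta$ is free over $A$. The local cohomology of $\bar N_J^\theta$ at $\m$ vanishes in degrees $0$ and $1$, and in degree $i+1\geq2$ it is
\[
\bigoplus_{m\equiv\theta\bmod n}H^i(Y_k,mL-w_J).
\]
By Serre vanishing and duality, there is an $m_0$ such that $H^i(Y_k,mL-w_J)=0$ for all $J$, all $0<i<\dim Y$ and all $|m|>m_0$. Take $n:=2m_0+2$ and $\theta:=m_0+1$. Then all terms of $G^\theta$ are maximal Cohen--Macaulay $T$-modules.

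The complex $G^\theta$ has length $c$, and its homology is killed by the ideal $I$ of height $c$. By the acyclicity lemma \cite{PS}, it is acyclic. Hence $H_0(G^\theta)$ is an $R$-module which is either zero or of depth at least $\dim T-c$. It remains to show that it is not zero.

Choose a prime $\p\supseteq I$ that does not contain $T_+$. The monomials of degree $L$ corresponding to the vertices of the polytope of $L$ generate an ideal with the same radical as $T_+$, so one of them lies outside $\p$. Since $Y$ is smooth, the degrees of the variables dividing that monomial generate $\Pic Y$. Thus, after localizing at $\p$, there are invertible Laurent monomials in $t$ of every degree in $\Pic Y$. One of degree $L$ permutes the complexes $G^\theta_\p$ cyclically, so it suffices to show that $H_0(G)_\p\neq0$.

Let $\mu_j$ be an invertible Laurent monomial in $t$ of degree $w_j$, and put $\delta_j':=\delta_j/\mu_j\in(E_0)_\p$. Then
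\[
H_0(G)_\p=(E_0)_\p\Big/\sum_j\delta'_j(E_0)_\p,\qquad(\delta'_j)^n=f_j/\mu_j^n\in I_\p .
\]
So the $\delta'_j$ act as commuting nilpotent operators on the non-zero finite-dimensional vector space $E_0\otimes_T\kappa(\p)$. Their images cannot span it, and therefore $H_0(G)_\p\neq0$.
\end{proof}

\begin{remark}
Suppose that the section ring of $L$ is generated in degree one. For $\gamma\in\Gamma$, every sufficiently high truncation of the graded module $A[x]_\gamma$ is generated in a single degree. So the first hypothesis of Theorem~\ref{T:deep} can be met for all equations $f_j\in S_\gamma$ of sufficiently high order.
\end{remark}

For a torus of rank one, no condition on the order is needed. The following corollary could also be approached through the linear matrix factorizations of \cite{BaH}.

\begin{corollary}\label{C:Gm}
Let $R$ be a torus quotient with $\Gamma=\Z$. Suppose that $k[x]/(\bar f_1,\dots,\bar f_c)$ is a domain with non-zero elements of both positive and negative degree. Then the completion of $R$ has an MCM.
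\end{corollary}
\begin{proof}
The hypothesis implies two things. First, $\dim R=\dim A+N-c-1$. Second, some monomial of degree zero involving variables of non-zero degree is not nilpotent in $R$.

Adjoin the $|\deg x_i|$-th root of each variable $x_i$ of non-zero degree. This replaces $R$ by a finite local extension, so it preserves both properties, and an MCM over the completion of the extension is one over the completion of $R$. We may thus assume that there are $a\geq1$ variables of degree $1$, $b\geq1$ variables of degree $-1$, and that all other variables have degree zero. After completing, we absorb the latter into $A$. Then $\dim R=\dim T-c$ and $T_+R$ is not nilpotent.

If $a=1$ or $b=1$, then every $S_\gamma$ is a free $T$-module of rank one. So $I$ is generated by $c$ elements, and $R$ is Cohen--Macaulay.

Otherwise take $Y:=\PP^{a-1}\times\PP^{b-1}$ and $L:=\mathcal O(1,1)$. A monomial of degree $w\geq0$ is the product of an element of $T$ and a monomial of class $(w,0)$ in $\Pic Y$. A monomial of degree $w\leq0$ is the product of an element of $T$ and a monomial of class $(0,-w)$. So Theorem~\ref{T:deep} applies.
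\end{proof}

\section{Examples}\label{s:ex}
In the first two examples, $Y$, $L$ and $\Gamma$ are as in \S\ref{s:deep}, and there is a single equation $f$, of degree $w$, with $\bar f\neq0$. The exact sequence
\[
0\to\bar S_{-w}\xrightarrow{\ f\ }\bar T\to\bar R\to0
\]
shows that $d=\dim Y$, that $H^0_\m(\bar R)=0$, and that
\begin{equation}\label{eq:lc}
H^i_\m(\bar R)\cong\bigoplus_{m\in\Z}H^i(Y_k,mL-w)\qquad\text{for }0<i<d .
\end{equation}
In particular, $\bar R$ is generalized Cohen--Macaulay.

\begin{example}[Deformed Segre products]
Let $A=k$, $Y=\PP^2\times\PP^1$ and $L=\mathcal O(1,1)$. Let $f$ be any non-zero series of the form $\sum_{m\geq0}F_m$, where $F_m$ has bidegree $(w+m,m)$ and $w\geq3$. By \eqref{eq:lc}, the three-dimensional ring $R$ is not Cohen--Macaulay. If $w=3$ and $f=F_0$ is a smooth cubic, then $R$ is the classical example, the cone over the product of an elliptic curve with a line. Theorem~\ref{T:deep} gives an MCM for every $f$, with no homogeneity or purity assumption.
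\end{example}

\begin{example}[Deformed face rings]
Let $Y$ and $L$ correspond to a smooth polytope of dimension $d\geq3$. Choose a non-empty set of facets, and let $\Delta$ be their union. Let $x_\Delta$ be the product of the corresponding variables, and let $w\in\Pic Y$ be its degree. Put
\[
f:=x_\Delta+g,
\]
where $g$ is any $A$-linear combination of monomials of degrees $w+mL$ with $m>0$. For every prime $p$, the monomial $x_\Delta^{p-1}$ has coefficient $1$ in $f^{p-1}$, so $f$ is of F-pure type. By the Main Theorem, $R$ has an MCM. This holds over $A=\mathbb C$ and over $A=\Z_p$ alike.

The summand $m=0$ in \eqref{eq:lc} is the reduced cohomology group $\widetilde H^{i-1}(\Delta;k)$. So $R$ is not Cohen--Macaulay as soon as $\Delta$ has reduced cohomology in some degree at most $d-2$. Here the equation is not homogeneous for $\Pic Y$, and $g$ need not lie in the submodule generated by the monomials of degree $w$. Thus neither the graded method nor Theorem~\ref{T:deep} applies in general.
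\end{example}

\begin{example}[Rings with no such transform]
Let $(X,H)$ be a smooth complex projective surface with an ample, globally generated divisor such that $H^2<K_X^2-8\chi(\mathcal O_X)$. Such pairs exist \cite{An}, and their completed section rings have no lim Cohen--Macaulay sequence \cite[Theorem B]{AC2}. By Theorem~\ref{T:lim}, none of these rings is the completion of a torus quotient. In particular, Theorem~\ref{T:lim} does not extend to all normal graded rings, and the hypothesis that the $f_j$ form a regular sequence cannot simply be dropped.
\end{example}

\end{document}
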